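# A short proof of the far-field expansion for steady Navier–Stokes flow along a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeckle and Wittwer found the second-order expansion, far from the wall, of a steady Navier–Stokes flow in a half-plane with a drift parallel to the wall and a small force. We prove their theorem, together with the existence of the flow, from three elementary linear estimates and one contraction argument. We also improve the exponent in the vorticity remainder from $9/2$ to the optimal value $5$, as they expected.

## 1. The result

Let $\Omega=\mathbb R\times(1,\infty)$ and $F\in C_c^\infty(\Omega;\mathbb R^2)$. We study $U=(u,v)$ solving

$$
\partial_xU+U\cdot\nabla U+\nabla p-\Delta U=F,\qquad \nabla\cdot U=0,\qquad U|_{y=1}=0,\qquad U\to0\ \text{at infinity}. \tag{1}
$$

The vorticity is $\omega=\partial_xv-\partial_yu$. We write $\hat\phi(k)=\int e^{ikx}\phi(x)\,dx$. Convolution in $k$ includes the factor $1/2\pi$, so that it corresponds to multiplication.

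The force is called small if

$$
|\hat F(k,y)|\le\epsilon_0\left(\frac{y^{-7/2}}{(1+|k|y)^3}+\frac{y^{-5/2}}{(1+|k|y^2)^3}\right). \tag{2}
$$

The papers [1, 2, 3] assume this with an exponent $\alpha>3$ in place of $3$, which is a stronger condition.

Put $a=|k|$ and $\beta=\sqrt{-ik}$, with $\operatorname{Re}\beta\ge0$. Define ten bounded real profiles by

$$
\begin{gathered}
\hat\psi_1=-\beta e^{-a},\qquad \hat\psi_{2,1}=-ae^{-a},\qquad \hat\psi_{2,2}=\tfrac12\beta^2e^{-a},\qquad \hat\varphi_j=i\operatorname{sgn}(k)\,\hat\psi_j,\\
\hat\omega_W=\beta e^{-\beta},\qquad \hat\omega_B=(a+\beta^2)e^{-\beta},\qquad \hat\eta_W=-\hat\omega_W/\beta,\qquad \hat\eta_B=-\hat\omega_B/\beta .
\end{gathered} \tag{3}
$$

Section 6 checks that these are the functions listed in [1, Appendix A.1]. Set

$$
\begin{aligned}
\omega_{\rm as}&=\frac{c_1}{y^3}\omega_W(x/y^2)+\frac{c_1}{y^4}\omega_B(x/y^2),\\
u_{\rm as}&=\frac{c_1}{y^{3/2}}\varphi_1(x/y)+\frac{c_1}{y^2}\varphi_{2,1}(x/y)+\frac{c_2}{y^2}\varphi_{2,2}(x/y)-\frac{c_1}{y^2}\eta_W(x/y^2)-\frac{c_1}{y^3}\eta_B(x/y^2),\\
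v_{\rm as}&=\frac{c_1}{y^{3/2}}\psi_1(x/y)+\frac{c_1}{y^2}\psi_{2,1}(x/y)+\frac{c_2}{y^2}\psi_{2,2}(x/y)+\omega_{\rm as}.
\end{aligned}
$$

**Theorem.** *There is an absolute constant $\epsilon_0>0$ with the following property. If $F$ satisfies (2), then (1) has exactly one solution $U\in H^1_0(\Omega)$. There are real constants $c_1,c_2,C$, depending on $F$, such that for all $x\in\mathbb R$ and $y\ge2$,*

$$
|u-u_{\rm as}|+|v-v_{\rm as}|\le C\,\frac{\log y}{y^{5/2}},\qquad |\omega-\omega_{\rm as}|\le C\,\frac{\log y}{y^5}. \tag{4}
$$

### Previous results

Hillairet and Wittwer constructed the solution in [3] and proved its uniqueness among weak solutions in [4]. Boeckle and Wittwer [2] estimated $\partial_k\hat\omega$ by a second fixed point argument.

Building on [2, 3], they proved the expansion in [1, Theorem 1]. Their remainders are $o(y^{-5/2+\varepsilon})$ for the velocity and $o(y^{-9/2+\varepsilon})$ for the vorticity, for every $\varepsilon>0$ and uniformly in $x$. They remarked that $9/2$ could probably be improved by $1/2$.

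I know of no other proof. Theirs splits the solution into 24 integrals. It then interleaves five extractions of asymptotic terms with three improvements of the nonlinear bounds.

### What is new

Estimate (4) contains the theorem of [1] and gives the expected improvement. Its proof uses no estimate from [1–4]. We quote [3] only to check that the solution considered there is the same as ours. Three changes make the proof short.

1. There is one scalar unknown, the source $f$ of the vorticity equation. The flow is recovered from $f$ by four first-order integrations.
2. The contraction takes place in a space where $f$ already has its final decay $y^{-5}$. The expansion is then a linear statement, and no bootstrap is needed.
3. When we differentiate the nonlinear term in $k$, we put the derivative on the velocity. Thus $\partial_k\hat\omega$ never appears.

The Fourier transform along the wall, and the splitting of integrals halfway to the wall, come from [3]. The one cancellation we need in the nonlinear term is that the wake profile vanishes at $x=0$. This was exploited in physical space in [1, §4.5]. Here it becomes a single integration by parts.

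## 2. The linear problem

### Notation

Constants in $\lesssim$ and $O(\cdot)$ are absolute. In integrals over $s$ we write $\sigma=s-1$. Put

$$
b=\sqrt{k^2-ik}\quad(\operatorname{Re}b\ge0),\qquad \mu=1+ay,\qquad \rho=1+|b|y .
$$

The identities $|b|^2=a\sqrt{1+a^2}$, $\ 2(\operatorname{Re}b)^2=|b|^2+a^2$ and $b^2-\beta^2=a^2$ give

$$
\begin{gathered}
\max(a,\sqrt a)\le|b|\le y^{-1/2}\mu,\qquad |b-\beta|\le a^{3/2},\\
\operatorname{Re}b\ge\max(a,|b|/\sqrt2)\ge\operatorname{Re}\beta=\sqrt{a/2},\\
1+a\le\mu\le\rho\lesssim\min(y^{1/2}\mu,\ 1+ay^2).
\end{gathered} \tag{5}
$$

Both $\mu$ and $\rho$ are nondecreasing in $y$, and they change by at most a factor $2$ when $y$ is halved. Also

$$
\int\mu^{-2}dk\lesssim y^{-1},\qquad \int\rho^{-3}dk\lesssim y^{-2},\qquad \int\rho^{-2}dk\lesssim y^{-2}\log 2y . \tag{6}
$$

The letter $\mathcal E$ denotes a nonnegative function of $(k,y)$, not always the same, with $\mathcal E\le C_n\rho^{-n}$ for every $n$. Since $\sqrt a\le|b|\le\rho/y$, we have a counting rule:

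> Next to a factor $\mathcal E$, each factor $b$ or $\beta$ counts as $y^{-1}$, and each factor $a$ counts as $y^{-2}$.

By (5), for $y/2\le t\le y$,

$$
|e^{-bt}|\le|e^{-\beta t}|\le\mathcal E,\qquad |e^{-bt}-e^{-\beta t}|\le a^{3/2}y\,|e^{-\beta t}|\le y^{-2}\mathcal E. \tag{7}
$$

### Solution formula

For $\lambda\in\{a,b\}$ let

$$
A_\lambda\phi(y)=\int_y^\infty e^{-\lambda(s-y)}\phi(s)\,ds,\qquad B_\lambda\phi(y)=\int_1^y e^{-\lambda(y-s)}\phi(s)\,ds .
$$

These are right inverses of $\lambda-\partial_y$ and $\lambda+\partial_y$, respectively. For $n\ge3/2$,

$$
\int_y^\infty|e^{-\lambda(s-y)}|\,s^{-n}ds\lesssim\frac{y^{1-n}}{1+|\lambda|y},\qquad \int_1^y|e^{-\lambda(y-s)}|\,ds\lesssim\frac{y}{1+|\lambda|y}. \tag{8}
$$

Let $X$ be the Banach space of measurable functions $f(k,y)$ on $\mathbb R\times[1,\infty)$ that are $C^1$ in $k$, satisfy $f(-k,y)=\overline{f(k,y)}$, and have finite norm

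$$
\|f\|=\sup_{k,y}\,\bigl(y^5|f|+y^3|\partial_kf|\bigr).
$$

For $f\in X$ define

$$
\begin{gathered}
q=A_bf,\qquad g=A_aq,\qquad w=B_bg,\qquad \Psi=B_aw,\\
\hat u=\partial_y\Psi=w-a\Psi,\qquad \hat v=ik\Psi,\qquad \hat\omega=(a^2-\partial_y^2)\Psi=(a-\partial_y)w .
\end{gathered}
$$

All these functions are continuous in $(k,y)$, by dominated convergence. We add a subscript $f$ when necessary.

The last line describes a real divergence-free field and its vorticity. The field vanishes at $y=1$, because $w$ and $\Psi$ do. From $ik=a^2-b^2$ and the resolvent identity $(a-b)B_aB_b=B_b-B_a$ we get

$$
\begin{gathered}
\hat v=(a+b)(B_bg-B_ag),\qquad \hat u=w+i\operatorname{sgn}(k)\,\hat v,\\
\hat\omega=(a+b)w-g,\qquad (\partial_y+b)\hat\omega=q .
\end{gathered} \tag{9}
$$

In particular $(b^2-\partial_y^2)\hat\omega=f$. That is, $f$ is the Fourier transform of $\partial_x\omega-\Delta\omega$.

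Condition (2) does not control derivatives of $\hat F$, so we measure smallness by a weaker norm:

$$
[f]=\sup_{k,y}\frac{|q|}{\theta},\qquad \theta=y^{-3}\rho^{-1}+y^{-5/2}\rho^{-3}.
$$

By (8) we have $[f]\lesssim\sup y^4|f|\le\|f\|$, and

$$
|q|\lesssim\|f\|\,y^{-4}\rho^{-1},\qquad |g|\lesssim\|f\|\,y^{-3}\rho^{-1}\mu^{-1},\qquad |g|\lesssim[f]\,y^{-3/2}\mu^{-2}. \tag{10}
$$

The constants in the expansion will be the real numbers

$$
c_1(f)=\frac12\int_1^\infty\sigma^2f(0,s)\,ds=\int_1^\infty\sigma\,q(0,s)\,ds,\qquad c_2(f)=\frac13\int_1^\infty\sigma^3f(0,s)\,ds .
$$

They satisfy $|c_1|\lesssim[f]$ and $|c_2|\lesssim\|f\|$.

## 3. Three linear estimates

**Lemma 1 (bounds).** *For $f\in X$, $y\ge1$ and $k\neq0$,*

$$
|\hat u|+|\hat v|+|\hat\omega|\lesssim[f]\,\mu^{-2},\qquad |\partial_k\hat v|\lesssim\frac{\|f\|\,y}{(1+a)^2},\qquad |\partial_k\hat u|\lesssim\frac{\|f\|\,y}{\sqrt a\,(1+a)} .
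$$

*Proof.* In the integral $B_\lambda g$, treat $s<y/2$ and $s\ge y/2$ separately. Since $\operatorname{Re}\lambda\ge a$, (8) and (10) give

$$
|B_\lambda g|\lesssim[f]\,(e^{-ay/2}+y^{-1/2}\mu^{-3})\lesssim[f]\,\mu^{-3}.
$$

The first claim follows from (9) and $|b|\le\mu$.

Now let $\|f\|=1$, and write a prime for $\partial_k$. We have $|a'|=1$ and $|b'|\le(1+a)/|b|$. Also $\partial_\lambda A_\lambda=-A_\lambda^2$ and $\partial_\lambda B_\lambda=-B_\lambda^2$. Using (8), (10) and $|w|\lesssim(1+a)^{-3}$, we obtain in turn

$$
\begin{aligned}
|q'|&=|A_b(f'-b'q)|\lesssim\frac{1}{y^3|b|},\\
|g'|&=|A_a(q'-a'g)|\lesssim\frac1{|b|(1+a)},\\
|w'|&=|B_b(g'-b'w)|\lesssim\frac{\min(y,1/|b|)}{|b|(1+a)} .
\end{aligned}
$$

In particular $|kw'|\lesssim(1+a)^{-2}$. The remaining claims follow from

$$
\hat v'=i\Psi+ikB_a(w'-a'\Psi)=iB_a(\hat u+kw'),\qquad \hat u'=w'+i\operatorname{sgn}(k)\,\hat v'. \qquad\square
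$$

**Lemma 2 (vorticity).** *For $f\in X$ and $y\ge1$,*

$$
|\hat\omega|\lesssim[f]\,(y^{-1}\rho^{-4}+y^{-2}\rho^{-2}), \tag{11}
$$

$$
\bigl|\hat\omega-c_1(\beta+a+\beta^2)e^{-\beta y}\bigr|\lesssim\|f\|\,y^{-3}\bigl(\rho^{-2}+\mathcal E\log2y\bigr). \tag{12}
$$

*Proof.* For $y\le2$ we have $\rho\lesssim\mu$, and both claims follow from Lemma 1.

Let $y\ge2$. By (9), $\hat\omega$ solves $(\partial_y+b)\hat\omega=q$ with value $-g(k,1)=-A_aq(1)$ at the wall. Hence

$$
\hat\omega=B_bq-e^{-b(y-1)}A_aq(1)=I+J,
$$

where $I$ and $J$ are the contributions of $s<y/2$ and $s\ge y/2$:

$$
I=e^{-b(y-1)}\int_1^{y/2}(e^{b\sigma}-e^{-a\sigma})\,q\,ds,\qquad |J|\lesssim\frac y\rho\sup_{s\ge y/2}|q|+\mathcal E\int_{y/2}^\infty|q|\,ds .
$$

Since $|e^{b\sigma}-e^{-a\sigma}|\le2|b|\sigma|e^{b\sigma}|$, we have $|I|\le y^{-1}\mathcal E\int_1^\infty s|q|\,ds$. Inserting $|q|\le[f]\theta$ in the bounds for $I$ and $J$ gives (11).

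For (12), let $\|f\|=1$. By (10), $|J|\lesssim y^{-3}\rho^{-2}$. Taylor's formula and $a\le|b|^2$ give

$$
e^{b\sigma}-e^{-a\sigma}=(a+b)\bigl(\sigma+\tfrac12b\sigma^2\bigr)+O\bigl(|b|^3s^3|e^{b\sigma}|\bigr).
$$

Since $|q|\lesssim s^{-4}$, the error contributes $O(y^{-3}\mathcal E\log y)$ to $I$. For the main term, integrate by parts using $(b-\partial_s)q=f$, and then use $|f(k,s)-f(0,s)|\le as^{-3}$:

$$
\int_1^{y/2}\bigl(\sigma+\tfrac12b\sigma^2\bigr)q\,ds=\frac12\int_1^{y/2}\sigma^2f(k,s)\,ds+O(y^{-2})=c_1+O(a\log y+y^{-2}).
$$

Thus $I=c_1(a+b)e^{-b(y-1)}+O(y^{-3}\mathcal E\log y)$. Finally, (5), (7) and Taylor's formula give

$$
(a+b)e^{-b(y-1)}=(a+\beta)(1+\beta)e^{-\beta y}+O(y^{-3}\mathcal E)=(\beta+a+\beta^2)e^{-\beta y}+O(y^{-3}\mathcal E). \qquad\square
$$

**Lemma 3 (velocity).** *Let $f\in X$ and $V=\bigl(-c_1\beta-c_1a+\tfrac12c_2\beta^2\bigr)e^{-ay}$. For $y\ge2$,*

$$
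\int\Bigl(|\hat v-V|+\bigl|\hat u-i\operatorname{sgn}(k)V-c_1e^{-\beta y}\bigr|\Bigr)dk\lesssim\|f\|\,y^{-5/2}\log y .
$$

*Proof.* Let $\|f\|=1$ and $M(k)=\int_1^\infty g\,ds$. For $\lambda\in\{a,b\}$,

$$
B_\lambda g-Me^{-\lambda y}=\int_1^{y/2}\bigl(e^{-\lambda(y-s)}-e^{-\lambda y}\bigr)g\,ds+\int_{y/2}^ye^{-\lambda(y-s)}g\,ds-e^{-\lambda y}\int_{y/2}^\infty g\,ds .
$$

The bracket is at most $s|\lambda e^{-\lambda y/2}|$ in modulus. So (8) and (10) give

$$
|B_\lambda g-Me^{-\lambda y}|\lesssim|\lambda e^{-\lambda y/2}|+y^{-2}\mu^{-3}. \tag{13}
$$

We next expand $M$. By Fubini's theorem,

$$
M=\int_1^\infty H(\sigma)f(k,s)\,ds,\qquad H(\sigma)=\iint_{t,t'\ge0,\ t+t'\le\sigma}e^{-at-bt'}\,dt\,dt' .
$$

Put $d=\min(|b|s,|b|^2s^2)$. For $\operatorname{Re}z\ge0$ we have $|e^{-z}-1+z|\lesssim\min(|z|,|z|^2)$. Therefore

$$
|H|\le s^2,\qquad H=\tfrac12\sigma^2-\tfrac16(a+b)\sigma^3+O(s^2d).
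$$

Also $|f(k,s)-f(0,s)|\le s^{-5}\min(2,as^2)\lesssim s^{-5}d$. The total error is thus $O\bigl(\int_1^\infty s^{-3}d\;ds\bigr)$. Splitting this integral at $s=y$ gives

$$
M=c_1-\tfrac12c_2(a+b)+O\bigl(|b|^2\log y+|b|/y\bigr). \tag{14}
$$

Take $\lambda=b$ in (13). By (14), (7) and the counting rule,

$$
|w-c_1e^{-\beta y}|+|(a+b)w|\lesssim y^{-1}\mathcal E+y^{-2}\mu^{-2}.
$$

Now take $\lambda=a$. We have $a+b=a+\beta+O(|b|^3)$ and $(a+b)^2=\beta^2+O(|b|^3)$. Since $|b|\le y^{-1/2}\mu$, (13) and (14) give

$$
|(a+b)B_ag+V|\lesssim y^{-3/2}\mu^{-2}\log y .
$$

Insert the last two estimates into (9) and integrate with (6). $\square$

## 4. The nonlinear term

For $f,h\in X$, the Fourier transform of $U_f\cdot\nabla\omega_h$ is

$$
N(f,h)=\hat u_f*(-ik\hat\omega_h)+\hat v_f*\partial_y\hat\omega_h .
$$

All four factors lie in $L^2(dk)$, uniformly in $y$, by Lemma 1, (9) and (10).

**Proposition 4.** *The map $N$ sends $X\times X$ into $X$, and*

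$$
[N(f,h)]\lesssim[f]\,[h],\qquad \|N(f,h)\|\lesssim[f]\,\|h\|+\|f\|\,[h].
$$

*Proof.* Put $m_0=(1+a)^{-2}$ and $m_1=a^{-1/2}(1+a)^{-1}$, so that $m_0\le m_1$.

If two nonnegative even functions are nonincreasing in $|k|$, their convolution is largest at $k=0$. This is clear for indicators of intervals, and follows in general by superposition. Evaluating at $k=0$ and using $\rho\ge1+\sqrt a\,y$, we get

$$
m_1*1\lesssim1,\qquad m_0*\rho^{-1}+m_1*\rho^{-2}\lesssim y^{-1},\qquad m_0*\rho^{-3}\lesssim y^{-2}. \tag{15}
$$

*Step 1: the weak norm and the derivative.* Use (11), the identity $\partial_y\hat\omega=q-b\hat\omega$, and $\sqrt a\le|b|\le\rho/y$. They give

$$
|k\hat\omega_h|\lesssim[h]\,(y^{-3}\rho^{-2}+y^{-4}),\qquad |\partial_y\hat\omega_h|\lesssim[h]\,(y^{-2}\rho^{-3}+y^{-3}\rho^{-1}).
$$

By (15),

$$
m_1*|k\hat\omega_h|+m_0*|\partial_y\hat\omega_h|\lesssim[h]\,y^{-4}.
$$

The functions $\hat u_f$ and $\hat v_f$ are continuous at $k=0$, so Lemma 1 puts them in $W^{1,1}(dk)$. Hence $N$ is $C^1$ in $k$, and the derivative may be placed on these factors. Lemma 1 now gives

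$$
|N|\lesssim[f]\,[h]\,y^{-4},\qquad |\partial_kN|\lesssim\|f\|\,[h]\,y^{-3}.
$$

The first inequality proves the bound for $[N]$. The symmetry $N(-k,y)=\overline{N(k,y)}$ is inherited from $f$ and $h$. It remains to bound $y^5|N|$.

*Step 2: the extra power of $y$.* By (12),

$$
\hat\omega_h=c_1(h)\,\beta e^{-\beta y}+\|h\|\,O(y^{-2}\mathcal E+y^{-3}\rho^{-2}).
$$

Together with (10), this gives $\partial_y\hat\omega_h=-c_1(h)\,\beta^2e^{-\beta y}+R$ and

$$
|k\hat\omega_h|+|R|\lesssim\|h\|\,(y^{-3}\rho^{-3}+y^{-4}\rho^{-1}+y^{-5}).
$$

By Lemma 1 and (15), the terms $k\hat\omega_h$ and $R$ contribute $O([f]\,\|h\|\,y^{-5})$ to $N$.

The remaining term is $-c_1(h)\,\hat v_f*(\beta^2e^{-\beta y})$. Put $\zeta=\beta y$. Since $\partial_k\beta=-i/(2\beta)$,

$$
\beta^2e^{-\beta y}=\partial_kP,\qquad P=-2i\,y^{-4}(\zeta^3+3\zeta^2+6\zeta+6)\,e^{-\zeta}.
$$

The primitive $P$ vanishes at both $k=\pm\infty$ and is continuous at $k=0$. This is the cancellation mentioned in the introduction. Moreover $\int|P|\,dk\lesssim y^{-6}$. Integrating by parts and using Lemma 1,

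$$
\bigl|c_1(h)\,\hat v_f*\partial_kP\bigr|=|c_1(h)|\,\bigl|\partial_k\hat v_f*P\bigr|\lesssim[h]\,\|f\|\,y\cdot y^{-6}. \qquad\square
$$

## 5. Proof of the theorem

**The fixed point.** The transform of $\operatorname{curl}F$ is $f_0=-ik\hat F_2-\partial_y\hat F_1$. It lies in $X$, and

$$
A_bf_0=\hat F_1-A_b(b\hat F_1+ik\hat F_2).
$$

By (2) and (5), $|\hat F|\lesssim\epsilon_0\theta$. Since $\theta$ decreases in $y$ and $a\le|b|\lesssim\operatorname{Re}b$, it follows that $[f_0]\lesssim\epsilon_0$.

Choose $\delta>0$ with $\delta\|f_0\|\le\epsilon_0$, and give $X$ the equivalent norm $|f|_\delta=[f]+\delta\|f\|$. By Proposition 4,

$$
|f_0|_\delta\lesssim\epsilon_0,\qquad |N(f,h)|_\delta\lesssim|f|_\delta\,|h|_\delta,
$$

with constants independent of $\delta$. If $\epsilon_0$ is a sufficiently small absolute constant, the map $f\mapsto f_0-N(f,f)$ is therefore a contraction of the ball $|f|_\delta\le2|f_0|_\delta$. Its fixed point $f\in X$ satisfies $[f]\lesssim\epsilon_0$. Let $U=U_f$ and $c_j=c_j(f)$.

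**The expansion.** We use $\sup_x|\phi|\le\int|\hat\phi|\,dk$. By (3) and scaling, $c_1(\beta+a+\beta^2)e^{-\beta y}$ is the transform of $\omega_{\rm as}$. So (12) and (6) give the vorticity estimate in (4).

Likewise, $V$ is the transform of the first three terms of $v_{\rm as}$, and $i\operatorname{sgn}(k)V+c_1e^{-\beta y}$ is the transform of the first four terms of $u_{\rm as}$. The other terms are bounded by $Cy^{-3}$. So Lemma 3 gives the velocity estimate in (4).

**$U$ solves (1).** By Lemma 1, $U$ is continuous up to the wall, where it vanishes, and

$$
|U|\lesssim\epsilon_0/y. \tag{16}
$$

The map $y\mapsto\hat U(\cdot,y)$ is continuous into $L^1$. By the Riemann–Lebesgue lemma, $U\to0$ as $|x|\to\infty$, uniformly for bounded $y$. With (16), this is the condition at infinity.

Lemmas 1 and 3 give $|\hat U|\le C$ and $\int|\hat U|\,dk\le Cy^{-3/2}$. Lemma 1 and (11) give $\int(|k\hat U|^2+|\hat\omega|^2)\,dk\le Cy^{-3}$. Hence $U$, $\partial_xU$ and $\omega$ lie in $L^2(\Omega)$. Since $\nabla\cdot U=0$, we obtain $U\in H^1_0(\Omega)$.

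The fixed point equation says that $\partial_x\omega+U\cdot\nabla\omega-\Delta\omega=\operatorname{curl}F$. Thus $\partial_xU+U\cdot\nabla U-\Delta U-F$ is curl-free, and so it is a gradient. The solution is smooth by elliptic regularity.

**Uniqueness.** This is the usual weak–strong argument; compare [4]. Let $\tilde U\in H_0^1$ be another solution, and put $W=\tilde U-U$. In a half-plane, divergence-free test fields are dense among the divergence-free fields of $H^1_0$ (see [5] and [6, §III.4]). We may therefore test the difference of the two equations with $W$. By (16) and Hardy's inequality,

$$
\|\nabla W\|_2^2=\int_\Omega(W\cdot\nabla W)\cdot U\lesssim\epsilon_0\Bigl\|\frac W{y-1}\Bigr\|_2\|\nabla W\|_2\lesssim\epsilon_0\|\nabla W\|_2^2 .
$$

For small $\epsilon_0$ this forces $W=0$. The theorem is proved. $\square$

**Identification with the solution of [1].** That solution is the one constructed in [3]. As recalled in [1, §3], it satisfies

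$$
|\hat u|+|\hat v|+|\hat\omega|\le C\bigl(y^{-1/2}\mu^{-3}+(1+ay^2)^{-3}\bigr).
$$

By Plancherel's theorem it lies in $H_0^1(\Omega)$, so it equals $U$. Hence (4) implies [1, Theorem 1].

**Remark (the powers $5/2$ and $5$ are optimal).** We have $c_1=\int_\Omega(y-1)F_1+O([f]^2)$, so there are small forces with $c_1\ne0$. Translate such a force by $1$ in $x$. This preserves (2), translates the solution, and leaves $c_1$ and $c_2$ unchanged. In the supremum norm in $x$, the same translation changes $u_{\rm as}$ and $v_{\rm as}$ by exact order $y^{-5/2}$, and $\omega_{\rm as}$ by exact order $y^{-5}$. So the remainders cannot be of smaller order for both forces. We make no claim about the logarithms.

## 6. The profiles in closed form

Each profile in (3) equals $\frac1\pi\operatorname{Re}\int_0^\infty e^{-ikz}\hat\phi(k)\,dk$.

**Harmonic profiles.** For $k>0$ we have $\beta=e^{-i\pi/4}\sqrt k$. Euler's integral gives

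$$
\psi_1-i\varphi_1=-\frac{e^{-i\pi/4}}{2\sqrt\pi\,(1+iz)^{3/2}},\qquad \psi_{2,1}-i\varphi_{2,1}=-\frac1{\pi(1+iz)^2},\qquad \psi_{2,2}-i\varphi_{2,2}=-\frac i{2\pi(1+iz)^2}.
$$

Put $r=\sqrt{1+z^2}$. Using $\sqrt{1-iz}=(r+1-iz)/\sqrt{2(r+1)}$, we obtain

$$
\begin{gathered}
\varphi_1=-\frac{r+1-z^2+zr+2z}{4\sqrt\pi\,r^3\sqrt{r+1}},\qquad \psi_1=-\frac{r+1-z^2-zr-2z}{4\sqrt\pi\,r^3\sqrt{r+1}},\\
\varphi_{2,1}=2\psi_{2,2}=-\frac{2z}{\pi r^4},\qquad \psi_{2,1}=-2\varphi_{2,2}=-\frac{1-z^2}{\pi r^4}.
\end{gathered}
$$

**Wake profiles.** Let $I_n=\int\beta^ne^{z\beta^2-\beta}\,d\beta$, taken from $0$ to $\infty$ along $\arg\beta=-\pi/4$. The substitution $k=i\beta^2$ gives

$$
\eta_W=\tfrac2\pi\operatorname{Im}I_1,\qquad \omega_W=-\tfrac2\pi\operatorname{Im}I_2,\qquad \eta_B=\tfrac2\pi\operatorname{Re}\bigl((1-i)I_2\bigr),\qquad \omega_B=-\tfrac2\pi\operatorname{Re}\bigl((1-i)I_3\bigr).
$$

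Integration by parts gives $2zI_1=I_0-1$, and $2zI_{n+1}=I_n-nI_{n-1}$ for $n\ge1$. Hence

$$
4z^2I_2=(1-2z)I_0-1,\qquad 8z^3I_3=(1-6z)I_0-(1-4z).
$$

To compute $I_0$, rotate the ray to $\arg\beta=0$ if $z<0$, and to $\arg\beta=-\pi/2$ if $z>0$. With $\xi=1/\sqrt{4|z|}$,

$$
I_0=\frac12\sqrt{\frac\pi{|z|}}\;e^{-1/(4z)}\cdot\begin{cases}\operatorname{erfi}\xi-i,&z>0,\\ 1-\operatorname{erf}\xi,&z<0.\end{cases}
$$

Therefore, for $z\neq0$,

$$
\begin{gathered}
\eta_W=-\frac{e^{-1/(4z)}}{2\sqrt{\pi z^3}}\,\mathbf 1_{z>0},\qquad \omega_W=\frac{(1-2z)\,e^{-1/(4z)}}{4\sqrt{\pi z^5}}\,\mathbf 1_{z>0},\\
\eta_B=-\frac{2z+(1-2z)S}{4\pi z^3},\qquad \omega_B=\frac{2z(1-4z)+(1-6z)S}{8\pi z^4}.
\end{gathered}
$$

Here $S=\sqrt{\pi|z|}\,e^{-1/(4z)}(1-\operatorname{erfi}\xi)$ for $z>0$, and $\operatorname{erf}$ replaces $\operatorname{erfi}$ for $z<0$. The values at $z=0$ follow by continuity. These are the ten functions of [1, Appendix A.1].

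## References

[1] C. Boeckle and P. Wittwer, *Asymptotics of solutions for a basic case of fluid–structure interaction*, Nonlinear Anal. 81 (2013), 159–189. Numbering refers to arXiv:1109.1431.

[2] C. Boeckle and P. Wittwer, *Decay estimates for steady solutions of the Navier–Stokes equations in two dimensions in the presence of a wall*, SIAM J. Math. Anal. 44 (2012), 3346–3368; arXiv:1104.0619.

[3] M. Hillairet and P. Wittwer, *Existence of stationary solutions of the Navier–Stokes equations in two dimensions in the presence of a wall*, J. Evol. Equ. 9 (2009), 675–706.

[4] M. Hillairet and P. Wittwer, *Asymptotic description of solutions of the exterior Navier–Stokes problem in a half space*, arXiv:1107.1028.

[5] J. G. Heywood, *On uniqueness questions in the theory of viscous flow*, Acta Math. 136 (1976), 61–102.

[6] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
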